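\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MTT}{\textsf{MTT}}
\newcommand{\Mode}{\mathcal{M}}
\newcommand{\Syn}{\mathbb{S}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\emp}{{\diamond}}
\newcommand{\lk}[1]{.\{#1\}}
\newcommand{\ext}[2]{.(#1\mid #2)}
\newcommand{\syn}[1]{\lvert #1\rvert}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\wk}{\mathsf{p}}
\newcommand{\vr}{\mathsf{q}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\lift}{{\Uparrow}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\false}{\mathsf{ff}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
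\newcommand{\Modal}[2]{\langle #1\mid #2\rangle}
\newcommand{\mkmod}{\mathsf{mod}}
\newcommand{\letmod}{\mathsf{let}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\Uni}{\mathsf{U}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\bas}[1]{\widehat{#1}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\title{Canonicity for Multimodal Type Theory by Pattern Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of canonicity for \MTT{}, the multimodal dependent type theory of Gratzer,
Kavvos, Nuyts and Birkedal, over an arbitrary mode theory. The proof is by gluing, but it treats all
the connectives in one argument. Every type, including dependent products and the universe, is
interpreted by the set of arguments of its constructors, and every eliminator is defined by pattern
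matching. The $\beta$-laws then hold by definition, and the $\eta$-laws follow from them. The only
result we import is the initiality of the syntax. Finally, we show that the same argument removes
the assumption, made in the original theorem, that locks preserve the empty context.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many operations that one would like to use in type theory, such as the global sections comonad, do
not commute with substitution. Modal type theories accommodate them by adding structure to contexts.
The theory \MTT{} of Gratzer, Kavvos, Nuyts and Birkedal~\cite{GKNB21} does so uniformly: from a
2-category, called the \emph{mode theory}, it produces a dependent type theory with a modal type and
a context operation, called a \emph{lock}, for each morphism. The main metatheorem of that paper is
\emph{canonicity}. For every mode theory, a closed boolean is $\true$ or $\false$, a closed proof of
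an identity is reflexivity, and a closed term of a modal type has the form $\mkmod_\nu(N)$. The
theorem is stated for the syntax with one added equation, by which locks fix the empty context.

The available proofs are long. The original one builds a glued model, which must then be equipped
with the categorical structure belonging to each connective: a pullback square involving polynomial
functors for dependent products, a lifting structure in a slice of a presheaf category for modal
types, and so forth. The article treats the booleans and leaves the other connectives to a technical
report~\cite{GKNB20}. A second route is Gratzer's normalization theorem~\cite{Gra26}. It needs no
added equation, but it concerns a variant of \MTT{} with a weaker universe, and it first develops a
multimodal form of synthetic Tait computability. We give a complete proof of the original theorem
using only sets, functions, and initiality.

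\para{Pattern matching}
A gluing proof equips each type with a set of \emph{values}, each of which can be read back as a
closed term. Usually booleans are described by their constructors, functions by their behaviour
under application, and each connective receives its own verification. We describe \emph{all} the
connectives by their constructors. A value of $\Modal{\nu}{A}$ is a term of $A$ in the model, read
back with $\mkmod_\nu$. A value of a function type is a body, that is, an open term of the model,
read back with $\lambda$. A value of the universe is a small type of the model, read back as its
code.

In the model, a closed term of any of these types is then a constructor application in exactly one
way. We may therefore take the $\beta$-laws as the \emph{definitions} of the eliminators. An
$\eta$-law has to be checked only on a constructor application, where it follows from $\beta$. This
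defines the connectives in the empty context, and one lemma extends them to all contexts and supplies
all their substitution laws.

\para{Relation to other proofs}
Our glued contexts, types and terms are those of~\cite{GKNB21}, which follow Coquand~\cite{Coq19}.
The reduction to the empty context is due, for theories without locks, to Bocquet, Kaposi and
Sattler~\cite{BKS23}. We prove what we need of both. The simplification comes from carrying this
reduction through locks and combining it with pattern matching, after which no connective has a
universal property or a naturality condition left to verify. Section~\ref{sec:related} gives a
fuller comparison.

\para{Contributions}
\begin{itemize}
\item We prove the canonicity theorem of~\cite[\S 6]{GKNB21} for the same theory and under the same
  assumptions (Theorem~\ref{thm:canonicity}). The whole proof is in Section~\ref{sec:canonicity}.
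\item As a supplement, we prove canonicity without the added equation, while keeping the strict
  universe of~\cite{GKNB21} (Theorem~\ref{thm:pure}).
\end{itemize}

\section{The Algebraic Syntax of \MTT{}}
\label{sec:syntax}

We recall the generalized algebraic theory of~\cite[\S\S 4--5]{GKNB21}, including the standard laws
that are left implicit there. Fix a small strict 2-category $\Mode$, whose objects are called modes.
At each mode there are sorts of contexts $\Gamma$, substitutions $\Delta \to \Gamma$, small types
$\Ty_0(\Gamma)$, large types $\Ty_1(\Gamma)$, and terms $\Tm(\Gamma, A)$ of a large type $A$. A
\emph{model} is an algebra for the theory, and a morphism of models preserves all operations
strictly. Every generalized algebraic theory has an initial algebra~\cite{Car86,KKA19}. This is the
\emph{syntax}, and equality in it is definitional equality.

\subsection{The Substitution Calculus}

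We write $\Gamma\lk{\mu}$ for the context $\Gamma$ locked by $\mu$.
\begin{enumerate}
\item[(S1)] The contexts and substitutions at each mode form a category with a terminal object
  $\emp$. Substitutions act functorially on types and terms, written $A[\gamma]$ and $M[\gamma]$.
  A lifting operation $\lift : \Ty_0(\Gamma) \to \Ty_1(\Gamma)$ commutes with this action.
\item[(S2)] Each $\mu : n \to m$ gives a functor $-\lk{\mu}$ from contexts at $m$ to contexts at
  $n$. Each $\alpha : \mu \Rightarrow \nu$ gives a natural transformation
  $\key^\alpha_\Gamma : \Gamma\lk{\nu} \to \Gamma\lk{\mu}$. Together they form a strict 2-functor
  $\Mode^{\mathrm{coop}} \to \mathbf{Cat}$. In particular $\Gamma\lk{1} = \Gamma$ and
  $\Gamma\lk{\mu}\lk{\nu} = \Gamma\lk{\mu \circ \nu}$.
\item[(S3)] For $A \in \Ty_1(\Gamma\lk{\mu})$ there are a context $\Gamma\ext{\mu}{A}$, a
  substitution $\wk : \Gamma\ext{\mu}{A} \to \Gamma$, and a term
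  $\vr \in \Tm(\Gamma\ext{\mu}{A}\lk{\mu}, A[\wk\lk{\mu}])$. For $\gamma : \Delta \to \Gamma$ and
  $M \in \Tm(\Delta\lk{\mu}, A[\gamma\lk{\mu}])$ there is $\gamma.M : \Delta \to \Gamma\ext{\mu}{A}$,
  and
  \[
    \wk \circ (\gamma.M) = \gamma, \qquad
    \vr[(\gamma.M)\lk{\mu}] = M, \qquad
    (\wk \circ \delta).\vr[\delta\lk{\mu}] = \delta .
  \]
  Consequently $(\gamma.M) \circ \delta = (\gamma \circ \delta).M[\delta\lk{\mu}]$.
\end{enumerate}
We abbreviate $\Gamma\ext{1}{A}$ to $\Gamma.A$ and $(\gamma \circ \wk).\vr$ to $\gamma^+$. A small
type is lifted silently when it is used to extend a context or as the type of a term.

\subsection{The Connectives}

There are six connectives. Each has a \emph{type former}, \emph{constructors} and
\emph{eliminators}, and we call all of these \emph{formers}. Below, everything lies over an ambient
context $\Gamma$ unless another context is given. The term being eliminated is always called $P$, and
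the motives $C$ are large types.

\begin{description}
\item[Booleans] The type $\Bool$ has constructors $\true$ and $\false$. For $C$ over $\Gamma.\Bool$,
  $D_0 : C[\id.\true]$, $D_1 : C[\id.\false]$ and $P : \Bool$ there is
  $\mathsf{if}(C; D_0; D_1; P) : C[\id.P]$, with
  \[
    (\beta)\quad \mathsf{if}(C; D_0; D_1; \true) = D_0, \qquad
    \mathsf{if}(C; D_0; D_1; \false) = D_1 .
  \]

\item[Identity types] For $M, N : A$ there is a type $\Id_A(M, N)$. Its constructor is
  $\refl(M) : \Id_A(M, M)$. For $C$ over $\Gamma.A.A[\wk].\Id_{A[\wk \circ \wk]}(\vr[\wk], \vr)$,
  $D : C[\wk.\vr.\vr.\refl(\vr)]$ over $\Gamma.A$, and $P : \Id_A(M, N)$ there is
  $\mathsf{J}(C; D; P) : C[\id.M.N.P]$, with
  \[
    (\beta)\quad \mathsf{J}(C; D; \refl(M)) = D[\id.M].
  \]

\item[Modal types] For $A$ over $\Gamma\lk{\nu}$ there is a type $\Modal{\nu}{A}$. Its constructor
  is $\mkmod_\nu(M)$, for $M : A$ over $\Gamma\lk{\nu}$. The eliminator involves a second modality
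  $\mu$. For $A$ over $\Gamma\lk{\mu}\lk{\nu}$, $C$ over $\Gamma\ext{\mu}{\Modal{\nu}{A}}$,
  $D : C[\wk.\mkmod_\nu(\vr)]$ over $\Gamma\ext{\mu \circ \nu}{A}$, and $P : \Modal{\nu}{A}$ over
  $\Gamma\lk{\mu}$ there is $\letmod_\mu(C; D; P) : C[\id.P]$, with
  \[
    (\beta)\quad \letmod_\mu(C; D; \mkmod_\nu(M)) = D[\id.M].
  \]

\item[Sums] For a type $A$, and $B$ over $\Gamma.A$, there is a type $\Sigma(A, B)$. Its constructor
  is $(M, N)$, for $M : A$ and $N : B[\id.M]$. Its eliminators are $\pr_0(P) : A$ and
  $\pr_1(P) : B[\id.\pr_0(P)]$, with
  \[
    (\beta)\quad \pr_0(M, N) = M, \quad \pr_1(M, N) = N, \qquad
    (\eta)\quad (\pr_0(P), \pr_1(P)) = P .
  \]

\item[Products] For $A$ over $\Gamma\lk{\mu}$ and $B$ over $\Gamma\ext{\mu}{A}$ there is a type
  $\Pi_\mu(A, B)$. Its constructor is $\lambda(M)$, for $M : B$ over $\Gamma\ext{\mu}{A}$. Its
  eliminator is $\app(P, N) : B[\id.N]$, for $N : A$ over $\Gamma\lk{\mu}$, with
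  \[
    (\beta)\quad \app(\lambda(M), N) = M[\id.N], \qquad
    (\eta)\quad \lambda(\app(P[\wk], \vr)) = P .
  \]

\item[Universe] The large type $\Uni$ has the constructor $\code(A)$, for $A \in \Ty_0(\Gamma)$. Its
  eliminator is $\El(P) \in \Ty_0(\Gamma)$, with
  \[
    (\beta)\quad \El(\code(A)) = A, \qquad (\eta)\quad \code(\El(P)) = P .
  \]
\end{description}

A former $F$ takes all the data in its premises as arguments, including the types that our notation
omits. We write $x$ for such a list of arguments. The first five type formers $T$ exist at both
levels, with type arguments of the same level as the result, and they satisfy the \emph{lifting laws}
$\lift T(x) = T(\lift x)$. Finally, every former satisfies a \emph{substitution law}
\[
  F(x)[\gamma] = F(x[\gamma]).
\]
Here $x[\gamma]$ is obtained by applying $\gamma$ to each entry of $x$, after moving it under each
lock by $-\lk{\mu}$ and under each binder by $(-)^+$. By (S1)--(S3) we have $x[\id] = x$ and
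$x[\gamma][\delta] = x[\gamma \circ \delta]$.

\begin{rem}
\label{rem:order}
We order the formers as follows: type formers, then constructors, then eliminators, with $\pr_0$
before $\pr_1$. The premises and the result type of $F$ mention only the substitution calculus and
earlier formers. Hence (S1)--(S3) and the substitution laws of the earlier formers already imply that
$x[\gamma]$ is a list of arguments for $F$, and that the result type of $F$ commutes with
substitution.
\end{rem}

\section{Canonicity}
\label{sec:canonicity}

In this section we adopt the two assumptions of~\cite[\S 6]{GKNB21}. First, the theory includes, for
every $\mu$, the equation
\begin{equation}
  \emp\lk{\mu} = \emp . \tag{E}\label{eq:E}
\end{equation}
We write $\Syn$ for its initial model. Second, there are Grothendieck universes $\VV_0 \in \VV_1$
with $\Mode$ and $\Syn$ in $\VV_0$. We say that a type, a term, or a list of arguments is
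\emph{closed} if its ambient context is $\emp$.

We construct a model of the substitution calculus, show that formers need only be defined on closed
arguments, and then define them there by pattern matching.

\subsection{The Glued Substitution Calculus}

Each glued object $X$ has a \emph{syntactic part} $\syn{X}$ in $\Syn$.

\begin{defi}[Glued Sorts]
\label{def:glued}
At each mode we define the following.
\begin{itemize}
\item A glued context $\Gamma$ is a context $\syn{\Gamma}$, a set $E_\Gamma \in \VV_1$, and a
  substitution $r_\Gamma(e) : \emp \to \syn{\Gamma}$ for each $e \in E_\Gamma$.
\item A glued substitution $\gamma : \Delta \to \Gamma$ is a substitution
  $\syn{\gamma} : \syn{\Delta} \to \syn{\Gamma}$ and a function $\gamma : E_\Delta \to E_\Gamma$ such
  that $r_\Gamma(\gamma(e)) = \syn{\gamma} \circ r_\Delta(e)$.
\item A glued type $A \in \Ty_\ell(\Gamma)$ is a type $\syn{A} \in \Ty_\ell(\syn{\Gamma})$ and, for
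  each $e \in E_\Gamma$, a set of \emph{values} $A(e) \in \VV_\ell$ with a \emph{readback} map
  $r_A : A(e) \to \Tm(\emp, \syn{A}[r_\Gamma(e)])$.
\item A glued term $M \in \Tm(\Gamma, A)$ is a term $\syn{M} \in \Tm(\syn{\Gamma}, \syn{A})$ and, for
  each $e \in E_\Gamma$, a value $M(e) \in A(e)$ such that $r_A(M(e)) = \syn{M}[r_\Gamma(e)]$.
\end{itemize}
\end{defi}

\begin{lem}
\label{lem:calculus}
The glued sorts carry operations satisfying \textup{(S1)--(S3)} and \eqref{eq:E}, and $\syn{-}$
preserves them.
\end{lem}

\begin{proof}
On syntactic parts we use the operations of $\Syn$. The remaining parts of the contexts are
\begin{align*}
  E_\emp &= \{*\}, & r(*) &= \id, \\
  E_{\Gamma\lk{\mu}} &= E_\Gamma, & r(e) &= r_\Gamma(e)\lk{\mu}, \\
  E_{\Gamma\ext{\mu}{A}} &= \{(e, a) \mid e \in E_\Gamma,\ a \in A(e)\}, &
  r(e, a) &= r_\Gamma(e).r_A(a).
\end{align*}
The second line is well typed by \eqref{eq:E}. Identities and composites are those of functions.
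Locking a substitution does not change its function, a key has the identity function, and $\lift$
changes neither values nor readback. The type $A[\gamma]$ has at $e$ the values and readback of $A$
at $\gamma(e)$. Finally,
\[
  M[\gamma](e) = M(\gamma(e)), \qquad \wk(e, a) = e, \qquad \vr(e, a) = a, \qquad
  (\gamma.M)(e) = (\gamma(e), M(e)).
\]

The conditions on $r$ in Definition~\ref{def:glued} hold for $\wk$, $\vr$ and $\gamma.M$ by (S3) in
$\Syn$. For a key, naturality gives
$\key^\alpha_{\syn{\Gamma}} \circ r_\Gamma(e)\lk{\nu} = r_\Gamma(e)\lk{\mu} \circ \key^\alpha_\emp$,
and $\key^\alpha_\emp : \emp \to \emp$ is the identity because $\emp$ is terminal. For the other
operations they hold by (S1) and the functoriality of locks.

Every required equation holds on syntactic parts, since $\Syn$ is a model. On the remaining parts,
locks and keys act as identities, and (S1) and (S3) are the usual laws of functions and dependent
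pairs. For the three equations between contexts we must also compare the maps $r$. They agree because
$\rho\lk{1} = \rho$, $\rho\lk{\mu}\lk{\nu} = \rho\lk{\mu \circ \nu}$ and $\id\lk{\mu} = \id$ in
$\Syn$.
\end{proof}

\subsection{Reduction to Closed Arguments}

A \emph{point} of a glued context $\Gamma$ is a glued substitution $e : \emp \to \Gamma$. It is the
same as an element $e \in E_\Gamma$, and $\syn{e} = r_\Gamma(e)$. Definition~\ref{def:glued} can thus
be read as follows.
\begin{enumerate}
\item[(P1)] To give a glued type $X$ over $\Gamma$ is to give $\syn{X}$ and, for each point $e$, a
  closed glued type $X[e]$ with syntactic part $\syn{X}[\syn{e}]$. The same holds for a term $X$ of
  type $A$, where $X[e]$ is a closed term of type $A[e]$.
\item[(P2)] To give a closed glued type $A$ of level $\ell$ is to give $\syn{A}$, a set of values in
  $\VV_\ell$, and a readback map from it to $\Tm(\emp, \syn{A})$. The closed glued terms of $A$ are
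  its values, and the syntactic part of a value is its readback.
\end{enumerate}
We say that a former $F$ is \emph{interpreted} once it is defined on all glued arguments, satisfies
its substitution law, and satisfies $\syn{F(x)} = F(\syn{x})$.

\begin{lem}[Closed Arguments Suffice]
\label{lem:closed}
\leavevmode
\begin{enumerate}
\item Suppose that the formers before $F$ are interpreted, and that for each closed list of glued
  arguments $x$ we are given $F(x)$, of the required sort, with $\syn{F(x)} = F(\syn{x})$. Then this
  extends to an interpretation of $F$.
\item A $\beta$-, $\eta$- or lifting law whose formers are interpreted holds for all glued arguments
  if it holds for closed ones.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $x$ over $\Gamma$ we use (P1) to define $F(x)$ by
\[
  \syn{F(x)} = F(\syn{x}), \qquad F(x)[e] = F(x[e]).
\]
By Remark~\ref{rem:order}, $F(x[e])$ is defined and has the required sort. Its syntactic part is
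$F(\syn{x}[\syn{e}]) = F(\syn{x})[\syn{e}]$, by the substitution law in $\Syn$. The only point of
$\emp$ is $\id$, so this extends the given operation. For $\gamma : \Delta \to \Gamma$ and a point
$e$ of $\Delta$ we have
\[
  F(x)[\gamma][e] = F(x[\gamma \circ e]) = F(x[\gamma][e]) = F(x[\gamma])[e].
\]
The syntactic parts of $F(x)[\gamma]$ and $F(x[\gamma])$ also agree, so they are equal by (P1).

(2) The two sides $L(x)$ and $R(x)$ of such a law commute with substitution, by the substitution laws
and (S1)--(S3). Hence $L(x)[e] = L(x[e]) = R(x[e]) = R(x)[e]$ at every point. Their syntactic parts
agree because the law holds in $\Syn$, and (P1) applies again.
\end{proof}

\subsection{Connectives by Pattern Matching}

\begin{thm}
\label{thm:model}
The glued sorts form a model of \MTT{} with \eqref{eq:E}, and $\syn{-}$ is a morphism of models.
\end{thm}

\begin{proof}
We interpret the formers in order. By Lemma~\ref{lem:closed} we may take all lists of arguments to be
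closed.

\smallskip\noindent\emph{Step 1: type formers.}
Using (P2), we let $T(x)$ have syntactic part $T(\syn{x})$ and the following values and readback.
The sets $\Tm$ and $\Ty_0$ in the table consist of \emph{glued} terms and types.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
  T(x) & \text{values} & \text{readback} \\ \hline
  \Bool & \{0, 1\} & 0 \mapsto \true,\ \ 1 \mapsto \false \\
  \Id_A(M, N) & \{*\} \text{ if } M = N, \text{ otherwise } \emptyset & * \mapsto \refl(\syn{M}) \\
  \Modal{\nu}{A} & \Tm(\emp\lk{\nu}, A) & M \mapsto \mkmod_\nu(\syn{M}) \\
  \Sigma(A, B) & \coprod_{M \in \Tm(\emp, A)} \Tm(\emp, B[\id.M]) &
    (M, N) \mapsto (\syn{M}, \syn{N}) \\
  \Pi_\mu(A, B) & \Tm(\emp\ext{\mu}{A}, B) & M \mapsto \lambda(\syn{M}) \\
  \Uni & \Ty_0(\emp) & A \mapsto \code(\syn{A})
\end{array}
\]
In the second row $M = N$ is equality of glued terms. It implies $\syn{M} = \syn{N}$, so the readback
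is well typed.

These sets have the required size. Indeed, $\Tm(\Gamma, B)$ is a subset of
$\Tm(\syn{\Gamma}, \syn{B}) \times \prod_{e \in E_\Gamma} B(e)$, so the first five rows lie in
$\VV_\ell$ when their type arguments have level $\ell$. The last row is a subset of $\VV_0$, so it
lies in $\VV_1$.

For small arguments $x$, the first five rows refer only to $\lift x$. The readback lands in the terms
of $T(\lift\syn{x})$, which is $\lift T(\syn{x})$ in $\Syn$, as required. Thus $\lift T(x)$ and
$T(\lift x)$ have the same syntactic part, values and readback, and the lifting laws hold.

\smallskip\noindent\emph{Step 2: constructors.}
We interpret $\true$, $\false$ and $\refl(M)$ by the values $0$, $1$ and $*$. We interpret
$\mkmod_\nu(M)$, $(M, N)$, $\lambda(M)$ and $\code(A)$ by their displayed arguments, regarded as
values. The last column of the table says that these have the correct syntactic parts. By (P2) we
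obtain the following \emph{inversion principle}.
\begin{quote}
For closed $x$, every closed glued term of $T(x)$ is $c(y)$ for exactly one constructor $c$ of $T(x)$
and one list $y$ of its displayed arguments. For $\Id_A(M, N)$ this means that $M = N$ and that the
term is $\refl(M)$.
\end{quote}

\smallskip\noindent\emph{Step 3: eliminators.}
Consider an eliminator $F$ with closed arguments $(z, P)$. The term $P$ lies over $\emp$, or over
$\emp\lk{\mu} = \emp$ in the case of $\letmod_\mu$. Its type is $T(x)$, where $x$ is part of $z$. By
inversion, $P = c(y)$ for a unique $c$ and $y$. The theory has exactly one $\beta$-law
$F(z, c(y)) = R(z, y)$ for this $F$ and $c$, and its right-hand side uses only the substitution
calculus. We define
\[
  F(z, P) = R(z, y).
\]
By Lemma~\ref{lem:calculus} and the same $\beta$-law in $\Syn$, this has the correct syntactic part:
\[
  \syn{R(z, y)} = R(\syn{z}, \syn{y}) = F(\syn{z}, c(\syn{y})) = F(\syn{z}, \syn{P}).
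\]
It also has the correct sort. For $\mathsf{if}$, $\pr_0$, $\app$ and $\El$ there is nothing to check,
and for $\pr_1$ we use $\pr_0(M, N) = M$. For $\mathsf{J}$ and $\letmod_\mu$, (S3) and the
substitution laws of the constructors give
\begin{align*}
  C[\wk.\vr.\vr.\refl(\vr)][\id.M] &= C[\id.M.M.\refl(M)], \\
  C[\wk.\mkmod_\nu(\vr)][\id.M] &= C[\id.\mkmod_\nu(M)].
\end{align*}

\smallskip\noindent\emph{Step 4: equations.}
The $\beta$-laws hold for closed arguments by definition, and hence in every context. For the
$\eta$-laws we may assume that $P$ is closed, and hence a constructor application. The $\beta$-laws
then give
\begin{gather*}
  (\pr_0(M, N), \pr_1(M, N)) = (M, N), \qquad \code(\El(\code(A))) = \code(A), \\
  \lambda(\app(\lambda(M)[\wk], \vr)) = \lambda(M[\wk^+][\id.\vr]) = \lambda(M),
\end{gather*}
where the last step uses $\wk^+ \circ (\id.\vr) = \wk.\vr = \id$. This accounts for every operation
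and equation of Section~\ref{sec:syntax}.
\end{proof}

\begin{rem}
The table is not a recursive definition: its entries refer only to Definition~\ref{def:glued} and
Lemma~\ref{lem:calculus}, which mention no connectives. Nor have we assumed that any former is
injective in $\Syn$. Two values might a priori have the same readback, and an eliminator inspects the
value.
\end{rem}

\subsection{The Canonicity Theorem}

\begin{thm}[Canonicity]
\label{thm:canonicity}
Let $\Mode$ be any mode theory, and let $P \in \Tm(\emp, A)$ be a closed term, at any mode, of \MTT{}
with \eqref{eq:E}.
\begin{itemize}
\item If $A = \Bool$, then exactly one of $P = \true$ and $P = \false$ holds.
\item If $A = \Id_{A_0}(N_0, N_1)$, then $N_0 = N_1$ and $P = \refl(N_0)$.
\item If $A = \Modal{\nu}{A_0}$, then $P = \mkmod_\nu(N)$ for a unique closed term $N$ of type $A_0$.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:model} and initiality there is a morphism $\sem{-}$ from $\Syn$ to the glued
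model. Its composite with $\syn{-}$ is an endomorphism of $\Syn$, so $\syn{\sem{X}} = X$ for all $X$.
If $A = T(x)$ then $\sem{P}$ is a closed glued term of $T(\sem{x})$. By inversion $\sem{P} = c(y)$,
and so $P = c(\syn{y})$. For an identity type, inversion also gives $\sem{N_0} = \sem{N_1}$, and so
$N_0 = N_1$. For uniqueness, suppose that $P = c'(y')$ in $\Syn$. Then $c'(\sem{y'}) = c(y)$, whence
$c' = c$ and $y' = \syn{\sem{y'}} = \syn{y}$.
\end{proof}

In particular $\Id_\Bool(\true, \false)$ has no closed term, so \MTT{} is consistent.

\section{Canonicity without the Added Equation}
\label{sec:pure}

The proof of the original theorem is now complete. In this supplementary section we drop
\eqref{eq:E}. We write $\Syn$ for the initial model of the resulting theory, $\Syn_m$ for its
category of contexts at mode $m$, and $\Theta$ and $\sigma$ for its contexts and substitutions.

We used \eqref{eq:E} to build the substitution calculus, and again in Step~3, where $\letmod_\mu$
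inspects a term under a lock. Without it we need inversion in a class of contexts that is closed
under locks. We therefore allow a point to have any syntactic context as its domain.

\subsection{Contexts as Diagrams}

The points of a context will form a presheaf, on which a lock acts by left Kan extension. Such
extensions compose only up to isomorphism, whereas (S2) is strict. We avoid this problem by
presenting a presheaf by a diagram of representables.

For a functor $D : I \to \mathcal{C}$, let $\widetilde{D}$ be the colimit of the presheaves
$\mathcal{C}(-, Di)$. Its elements at $\Theta$ are the classes $[i, \sigma]$ with
$\sigma : \Theta \to Di$, where $[i, \sigma] = [j, Du \circ \sigma]$ for $u : i \to j$. A
\emph{morphism of diagrams} $D \to D'$ is a natural transformation
$\widetilde{D} \to \widetilde{D'}$. Equivalently, it is a family
$[j_i, \sigma_i] \in \widetilde{D'}(Di)$ compatible with the arrows of $I$. A functor $L$ sends $D$
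to $L \circ D$, and this family to $[j_i, L\sigma_i]$. A natural transformation
$\kappa : L \Rightarrow L'$ gives the morphism $[i, \kappa_{Di}]$ from $L \circ D$ to $L' \circ D$.
These formulas present the free cocompletion of $\mathcal{C}$ as a \emph{strict} 2-functor of
$\mathcal{C}$.

\begin{defi}[Glued Contexts]
A glued context $\Gamma$ at mode $m$ is a context $\syn{\Gamma}$, a diagram $D : I \to \Syn_m$ with
$I \in \VV_1$, and a cocone $r_i : Di \to \syn{\Gamma}$. For $e = [i, \sigma]$ we put
$\syn{e} = r_i \circ \sigma$. A glued substitution $\gamma$ is a substitution $\syn{\gamma}$ and a
morphism of diagrams such that $\syn{\gamma(e)} = \syn{\gamma} \circ \syn{e}$.
\end{defi}

Locks and keys act on syntactic parts as in $\Syn$, and on diagrams as above. The cocone of
$\Gamma\lk{\mu}$ is $r_i\lk{\mu}$, and keys respect cocones by naturality. Thus (S2) holds.

A syntactic context $\Theta$ gives a glued context $\bas{\Theta}$, with the one-object diagram
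$\Theta$ and the identity cocone. We call such contexts \emph{basic}. The glued substitutions
$e : \bas{\Theta} \to \Gamma$ are the elements of $\widetilde{D}(\Theta)$, and we now call these the
\emph{points} of $\Gamma$. In particular, the substitutions between basic contexts are the syntactic
ones. The context $\bas{\emp}$ is terminal, and
\[
  \bas{\Theta}\lk{\mu} = \bas{\Theta\lk{\mu}} .
\]

\begin{defi}[Glued Types and Terms]
\label{def:local}
A \emph{local type} $A$ of level $\ell$ at $\Theta$ is a type $\syn{A} \in \Ty_\ell(\Theta)$, a
presheaf $\sigma \mapsto A(\sigma) \in \VV_\ell$ on $\Syn_m/\Theta$, and readback maps
$A(\sigma) \to \Tm(\Theta', \syn{A}[\sigma])$ natural in $\sigma : \Theta' \to \Theta$. A
\emph{local term} of $A$ is an element of $A(\id)$, and its syntactic part is its readback.
Substitution acts on local types by $A[\sigma](\tau) = A(\sigma \circ \tau)$, and on local terms by
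restriction. Lifting changes only the syntactic part.

A glued type $X$ over $\Gamma$ is a type $\syn{X}$ over $\syn{\Gamma}$ and, for each point
$e : \bas{\Theta} \to \Gamma$, a local type $X_e$ at $\Theta$, such that
$\syn{X_e} = \syn{X}[\syn{e}]$ and $X_e[\sigma] = X_{e \circ \sigma}$. A glued term $X$ of type $A$ is
defined in the same way, with $X_e$ a local term of $A_e$. We put $X[\gamma]_e = X_{\gamma \circ e}$
and $(\lift X)_e = \lift X_e$.
\end{defi}

This gives (S1). Over a basic context, $X \mapsto X_\id$ is a bijection between glued and local types,
and likewise for terms. We identify the two, so that $X_e = X[e]$. Thus (P1) holds again, except that
the family $X[e]$ must now be natural in $e$.

\begin{lem}
These glued sorts carry operations satisfying \textup{(S3)}, and $\syn{-}$ preserves them.
\end{lem}

\begin{proof}
We first observe the following.
\begin{enumerate}
\item[(L)] To give a glued term $M$ over $\Gamma\lk{\mu}$ is to give $\syn{M}$ and local terms
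  $M[e\lk{\mu}]$ with syntactic parts $\syn{M}[\syn{e}\lk{\mu}]$, naturally in the points $e$ of
  $\Gamma$.
\end{enumerate}
Indeed, $\Gamma$ and $\Gamma\lk{\mu}$ have the same index category $I$. By the universal properties of
the two colimits, either description amounts to $\syn{M}$ together with local terms at the contexts
$(Di)\lk{\mu}$ which lie over $\syn{M}[r_i\lk{\mu}]$ and are compatible with the arrows of $I$.

Now let $A \in \Ty_1(\Gamma\lk{\mu})$. The pairs $(e, a)$ of a point $e : \bas{\Theta} \to \Gamma$ and
a local term $a$ of $A[e\lk{\mu}]$ form a presheaf in $\Theta$, on which $\sigma$ acts by
$(e, a) \mapsto (e \circ \sigma, a[\sigma\lk{\mu}])$. We take the diagram of $\Gamma\ext{\mu}{A}$ to be
the projection from its category of elements, with cocone $\syn{e}.\syn{a}$. A presheaf is the
colimit of the representables indexed by its elements, so the points of $\Gamma\ext{\mu}{A}$ are
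exactly these pairs. Using (L) for $\vr$, we define
\[
  \wk \circ (e, a) = e, \qquad \vr[(e, a)\lk{\mu}] = a, \qquad
  (\gamma.M) \circ e = (\gamma \circ e, M[e\lk{\mu}]).
\]
These assignments are natural, and they lie over the syntactic operations by (S3) in $\Syn$. The first
and third equations of (S3) follow by composing with a point $e$. The second follows from (L), since
$\vr[(\gamma.M)\lk{\mu}][e\lk{\mu}] = \vr[((\gamma.M) \circ e)\lk{\mu}] = M[e\lk{\mu}]$.
\end{proof}

\subsection{Pattern Matching in Basic Contexts}

\begin{thm}[Canonicity under Locks]
\label{thm:pure}
In \MTT{} without \eqref{eq:E}, the conclusions of Theorem~\ref{thm:canonicity} hold for every
modality $\omega$ and every $P \in \Tm(\emp\lk{\omega}, A)$. In the third case $N$ is a term over
$\emp\lk{\omega \circ \nu}$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:closed} remains true with `closed' replaced by `over a basic context', provided that in
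part (1) the given operation commutes with substitutions between basic contexts. This proviso makes the
family $F(x[e])$ natural in $e$, and the rest of the proof is unchanged. We now follow the four steps
of Theorem~\ref{thm:model} and check the proviso.

\emph{Step 1.} For $x$ over $\bas{\Theta}$ and $\sigma : \Theta' \to \Theta$, let $T(x)(\sigma)$ and its
readback be given by the table, for the arguments $x[\sigma]$ and with $\bas{\Theta'}$ in place of
$\emp$. Restriction fixes $0$, $1$ and $*$, and acts by substitution on the other values, which are
lists of constructor arguments. Readback is natural by the substitution laws of the constructors in
$\Syn$. We have $T(x)[\sigma] = T(x[\sigma])$ because $x[\sigma \circ \tau] = x[\sigma][\tau]$. The
arguments for sizes and lifting are as before: the points of $\bas{\Theta}\ext{\mu}{A}$ form a set in
$\VV_\ell$ when $A$ has level $\ell$, and every small local type belongs to $\VV_0$.

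\emph{Step 2.} Constructors are interpreted by the same values, now in $T(x)(\id)$. They commute with
substitution by the definition of restriction. The terms of $T(x)$ are the elements of $T(x)(\id)$, so
inversion holds over every basic context.

\emph{Step 3.} The term being eliminated lies over $\bas{\Theta}$ or $\bas{\Theta}\lk{\mu}$, and both
are basic. We may thus define $F(z, c(y)) = R(z, y)$ as before. This commutes with substitution because
$c$ and $R$ do.

\emph{Step 4} is unchanged. We obtain a model for which $\syn{-}$ is a morphism, and hence a section
$\sem{-}$ of $\syn{-}$. The context $\sem{\emp\lk{\omega}} = \bas{\emp}\lk{\omega}$ is basic, so
inversion applies to $\sem{P}$, and we conclude as in Theorem~\ref{thm:canonicity}.
\end{proof}

\section{Related Work}
\label{sec:related}

\subsection{The metatheory of \MTT{}}

Theorem~\ref{thm:canonicity}, apart from its uniqueness clauses, is due to Gratzer, Kavvos, Nuyts and
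Birkedal~\cite{GKNB21,GKNB20}. Definition~\ref{def:glued} is their definition, written with total
spaces in place of families. The trivial action of locks and keys in Lemma~\ref{lem:calculus} and the
final appeal to initiality are also taken from their proof. What we replace is the main body of that
proof: the reformulation of \MTT{} through natural models, and the separate construction and
verification of each connective.

Gratzer~\cite{Gra26} proves normalization without \eqref{eq:E}. This says much more than canonicity,
since it describes all open terms. In his version of \MTT{}, decoding commutes with the connectives
only up to isomorphism, and his theorem yields the analogue of Theorem~\ref{thm:pure} for that
version. He describes the removal of \eqref{eq:E} from the original proof as `nearly intractable'. We
do not know of an earlier proof of Theorem~\ref{thm:pure} for the strict universe.

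\subsection{Gluing}

Proof-relevant gluing for dependent types with universes was developed by Shulman~\cite{Shu15},
Coquand~\cite{Coq19}, and Kaposi, Huber and Sattler~\cite{KHS19}. Lemma~\ref{lem:closed} adapts the
sconing of displayed higher-order models of Bocquet, Kaposi and Sattler~\cite{BKS23}. In their
canonicity proof there are no locks, and the $\beta$- and $\eta$-laws remain to be checked for each
connective. For simple types, Schaefer, He and New~\cite{SHN26} obtain uniformity in another way,
through displayed universal properties. The local types of Definition~\ref{def:local} follow the
universe construction of Hofmann and Streicher~\cite{HS97}, and the description of the free
cocompletion by diagrams is classical.

\subsection{Types given by their constructors}

The view that every type is specified by its canonical elements is that of Martin-L\"of's meaning
explanations~\cite{ML82}. Garner~\cite{Gar09} studies dependent products presented as generated by
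$\lambda$. Values that carry enough syntax to be read back appear in the work of Coquand and
Dybjer~\cite{CD97}. In gluing proofs it is standard to describe inductive types by their constructors,
and our row for the universe is Coquand's~\cite{Coq19}. By the $\eta$-laws, our rows for sums and
products are isomorphic to the usual ones. We therefore claim no novelty for any single row of the
table. The gain lies in putting all six in one form, so that a single argument verifies them.

\section{Conclusions}

We have proved canonicity for \MTT{} by interpreting each type through its constructors and reading
the $\beta$-laws as definitions. The connectives use one fact about locks: they preserve the class of
contexts in which inversion holds. With \eqref{eq:E} this class can be the empty contexts alone, and
without it we can use the basic contexts. The argument does not give normalization, for which types
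must also contain neutral values, to which inversion does not apply.

\end{document}
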